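\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cs}{S_{\delta}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Foliations that share singular scheme]{Foliations that share singular scheme on Hirzebruch and other compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

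\begin{abstract}
For every foliation $[s]$ with isolated singularities on a Hirzebruch surface, we compute the space of sections that vanish on its singular scheme. These sections all come from $s$ through endomorphisms of the tangent bundle, except for an explicit list of Riccati foliations and one family on the blown-up plane. We extend the computation to singular foliations on ruled surfaces of any genus. On an arbitrary compact complex surface, we prove that other sections exist if and only if the tangent bundle fits into a sequence of Euler type. We deduce that, on a projective surface whose Picard group is generated by a base point free line bundle, every foliation with isolated singularities is uniquely determined by its singular scheme, apart from those of degree one on the plane.
\end{abstract}
\maketitle

\section{Introduction}\label{La1}

The problem of recovering a foliation from its singularities was treated by G\'omez-Mont and Kempf \cite{GK}. They showed that a foliation by curves of degree at least two on $\PP^n$ with non-degenerate singularities is determined by its singular points. Campillo and Olivares \cite{CO1,CO2} extended this to arbitrary isolated singularities, by using the singular scheme, and Araujo and Corr\^ea \cite{AC} gave criteria for distributions of higher rank. Here we are concerned with surfaces.

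Let $S$ be a smooth compact connected complex surface. A foliation $\mcF=[s]$ on $S$ with tangent sheaf $\mcL$ is a non-zero section $s$ of $\mcV=\Theta_S\otimes\mcL^*$, taken up to scalars. Its \emph{singular scheme} $Z$ is the zero scheme of $s$, and $\mcF$ has \emph{isolated singularities} if $Z$ is finite (possibly empty). The space
\[
W(s)=H^0(S,\mcV\otimes I_Z)
\]
contains $\Phi(s)$ for every global endomorphism $\Phi$ of $\Theta_S$. We call
\[
\eps(\mcF)=\dim\; W(s)/\{\Phi(s)\mid \Phi\in \mathrm{End}(\Theta_S)\}
\]
the \emph{defect} of $\mcF$. For $Z\neq\emptyset$, the defect is zero exactly when every section of $\mcV$ with singular scheme $Z$ equals $\Phi(s)$ for an invertible $\Phi$ (Lemma \ref{defect}).

Let $\cs$ be a Hirzebruch surface and write $\mcL=\mcO(-d_1,-d_2)$, as in Section \ref{La2}. The main theorem of Galindo, Monserrat and Olivares \cite[Theorem 5.2]{GMO} asserts that $\eps(\mcF)=0$ if $d_2\geq1$ and, in addition, $d_1\geq 1$ for $\delta=0$, $d_1\geq0$ for $\delta=1$, and $d_1\geq2$ for $\delta\geq2$. More recently, Olivares and Posada-Buritic\'a reached the same conclusion for complete intersection surfaces of type $(a_1\leq\dots\leq a_c)$ in $\PP^n$, when $\mcL=\mcO(1-d)$ and $d>\sum a_i-n+a_c$; see \cite{OP2}, and \cite{OP1} for the K3 case. The method behind these results is the Koszul resolution of $Z$, which gives $\eps(\mcF)\leq h^1(S,\Omega^1_S\otimes\mcL)$. Our purpose is to find the defect whether or not this cohomology group vanishes.

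Our main result, Theorem \ref{mainT}, gives $\eps(\mcF)$ for \emph{every} foliation with isolated singularities on \emph{every} Hirzebruch surface. For $\delta\geq1$ and $d_2\geq1$ no condition on $d_1$ is needed, with a single exception: the foliations on $S_1$ with $(d_1,d_2)=(-1,1)$ and an invariant fibre have defect $1$. All other foliations with positive defect are Riccati foliations, and we give their defect in closed form. Theorem \ref{genus} computes the defect of all singular foliations on ruled surfaces of positive genus, the setting of \cite{GM}.

We also treat arbitrary surfaces. Theorem \ref{euler} assumes neither positivity nor projectivity. It says that $\eps(\mcF)>0$ if and only if $s$ comes from a presentation of $\mcV$ modelled on the Euler sequence of $\PP^2$. This has two consequences. First, ampleness of $\mcL^*$ does not force $\eps(\mcF)=0$, even on K3 surfaces (Remark \ref{K3}). Second, if $S$ is projective and $\mathrm{Pic}(S)$ is generated by a base point free line bundle, then every foliation with isolated singularities is uniquely determined by its singular scheme, except for those of degree one on $\PP^2$ (Theorem \ref{picard}). For very general complete intersections (other than quadrics, cubics and intersections of two quadrics) this removes the degree bounds of \cite{OP1,OP2}. It also covers all projective K3 surfaces of Picard number one.

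Section \ref{La2} gathers the preliminaries. The sequences of Euler type are constructed in Section \ref{La3} and applied in Section \ref{La4}. Ruled surfaces are studied in Section \ref{La5}, and Section \ref{La6} contains the proof of Theorem \ref{mainT}.

\subsection{Notation}
We write $\mcO$, $\Theta_S$, $\Omega^1_S$ and $\mcK_S$ for the structure, tangent, cotangent and canonical sheaves of $S$, so that $\Omega^1_S\cong\Theta_S\otimes\mcK_S$. Vector bundles are identified with their sheaves of sections. The symbols $s$, $\mcL$, $\mcV$ and $Z$ keep the meaning given above, and all foliations are assumed to have isolated singularities.

\section{Preliminaries on the defect and on ruled surfaces}\label{La2}

Since $Z$ is finite, the Koszul complex
\begin{equation}\label{koszul}
0\to\mcO\xrightarrow{\;s\;}\mcV\xrightarrow{\;s\wedge\;} I_Z\otimes\det\mcV\to0
\end{equation}
is exact. Its tensor product with $\mcV^*$ is
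$0\to\Omega^1_S\otimes\mcL\to\mathcal{E}nd(\Theta_S)\to\mcV\otimes I_Z\to0$,
where the last map is $\Phi\mapsto\Phi(s)$. Hence, as in \cite{CO2,GMO},
\begin{equation}\label{bound}
\eps(\mcF)\leq h^1(S,\Omega^1_S\otimes\mcL).
\end{equation}
Note that a section $s'$ of $\mcV$ lies in $W(s)$ if and only if, locally, $s'=As$ for some endomorphism $A$ of $\mcV$.

\begin{lemma}\label{defect}
Assume that $Z\neq\emptyset$. Then $\eps(\mcF)=0$ if and only if every section of $\mcV$ with singular scheme $Z$ equals $\Phi(s)$ for an invertible endomorphism $\Phi$ of $\Theta_S$.
\end{lemma}
\begin{proof}
Let $s'\in W(s)$. Locally $s+cs'=(1+cA)s$, so by compactness $s+cs'$ has singular scheme $Z$ for small $c\in\CC$. Thus the sections with singular scheme $Z$ span $W(s)$, which proves the ``if'' part.

Suppose now that $\Phi(s)$ has singular scheme $Z$, and take $z\in Z$. The components of $s$ form a basis of $I_Z/\mathfrak m_zI_Z$, and so do those of $\Phi(s)$. Therefore the constant $\det\Phi$ is not zero.
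\end{proof}

Let $\psi:S\to B$ be a $\PP^1$-bundle over a smooth projective curve of genus $g$, with fibre $F$. We have the exact sequence
\[
0\to\tau\to\Theta_S\xrightarrow{d\psi}\nu\to0,\qquad \nu=\psi^*\Theta_B,
\]
and we put $\theta=\tau\otimes\nu^*$. Let $M_0$ be a section of minimal self-intersection $-e$. Numerically, $\tau\equiv2M_0+eF$ and $\theta\equiv\tau+(2g-2)F$. In particular $\tau^2=0$ and $H^0(S,\theta^*)=0$. The following facts come from \cite[Chapter V, 2.20 and 2.21]{Hartshorne}.
\begin{itemize}
\item If $e\leq0$, every effective divisor is nef and has class $a\tau+bF$ with $a,b\geq0$.
\item If $e>0$, every irreducible curve other than $M_0$ is nef, and a divisor $D$ with $D\cdot M_0\geq0$ and $D\cdot F>0$ is nef and big.
\end{itemize}
We will use Ramanujam's theorem \cite{Ram}: $H^1(S,\mcO(-D))=0$ if $D$ is nef and big. When $D$ is also effective, this gives $H^0(\mcO_D)=\CC$. A foliation on $S$ is a \emph{Riccati foliation} if $\mcL\cdot F=0$.

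The Hirzebruch surface $\cs$ is the case $g=0$, $e=\delta$. Following \cite{GMO}, $\mcO(a,b)$ is the invertible sheaf of degree $a$ on $M_0$ and degree $b$ on $F$. Then $\tau=\mcO(-\delta,2)$, $\nu=\mcO(2,0)$ and $\mcK_{\cs}=\mcO(\delta-2,-2)$. For $b\geq0$,
\begin{equation}\label{push}
\psi_*\mcO(a,b)=\bigoplus_{i=0}^b\mcO_{\PP^1}(a+i\delta),\qquad R^1\psi_*\mcO(a,b)=0,
\end{equation}
and the projection onto the summand $i=0$ is the restriction to $M_0$.

\begin{proposition}[{\cite[Remarks 3.4, 3.5 and Proposition 3.6]{GMO}}]\label{range}
Let $\mcF$ be a foliation on $\cs$ with $\mcL=\mcO(-d_1,-d_2)$. Either $\mcF$ is a ruling of $\cs$, and then $h^0(\cs,\mcV)=1$, or else $d_2\geq0$, with $d_1\geq0$ if $\delta=0$ and $d_1\geq-1$ if $\delta\geq1$.
\end{proposition}

In the second case $Z\neq\emptyset$, because $c_2(\mcV)=(d_2+1)(2d_1+\delta d_2+2)+2>0$.

\section{Sequences of Euler type on compact complex surfaces}\label{La3}

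In this section $S$ is any smooth compact connected complex surface. Fix $s'\in W(s)\setminus\CC s$, so that $s\wedge s'\neq0$ by \eqref{koszul}. We are going to attach to $s'$ a polynomial with constant coefficients.

Let $t$ be a variable and put $u=ts-s'$. Work in a local frame of $\mcV$, write $u=(u_1,u_2)$, choose a matrix $A$ with $s'=As$, and let $\chi_A=\det(t-A)\in\mcO[t]$. By \eqref{koszul}, the other choices of $A$ are the maps $A_w(x)=Ax+(s\wedge x)w$, where $w$ is a local section of $\mcV$. Since $u=(t-A)s$, we have
\begin{equation}\label{change}
\chi_{A_w}=\chi_A-s\wedge\mathrm{adj}(t-A)w=\chi_A-u\wedge w.
\end{equation}
Hence the ideals $(u_1,u_2,\chi_A)$ glue to a sheaf of ideals $J\subset\mcO[t]$. (This is the determinantal description of a linked ideal \cite{PS}; compare also the ring condition of \cite{Cat}.)

Applying $\mathrm{adj}(t-A)=t-\mathrm{adj}(A)$ to $u$ gives $tu=\mathrm{adj}(A)u+\chi_As$. Moreover $u_1$ and $u_2$ are independent over $\mcO$, because $s\wedge s'\neq0$. As $\chi_A$ is monic of degree two, we get
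\begin{equation}\label{basis}
J=\mcO u_1\oplus\mcO u_2\oplus\mcO[t]\,\chi_A .
\end{equation}
Let $J_j$ be the sheaf of elements of $J$ of degree at most $j$. By \eqref{basis}, the map $\xi\mapsto\xi(u)$ identifies $\mcV^*$ with $J_1$, and $\mcO[t]/J\cong(\mcO\oplus\mcO t)/J_1$ is coherent. Since $S$ is compact, the global sections $1,t,t^2,\dots$ of $\mcO[t]/J$ are linearly dependent. So there is a monic polynomial $P\in\CC[t]$ of least degree that is a section of $J$.

\begin{lemma}\label{degtwo}
There is a global endomorphism $\Phi$ with $s'=\Phi(s)$ if and only if $\deg P\leq2$.
\end{lemma}
\begin{proof}
If $\Phi$ exists, then $\chi_\Phi$ is a section of $J$ with constant coefficients.

Conversely, let $Q\in\CC[t]$ be a monic multiple of $P$ of degree two. Locally $\chi_A-Q$ lies in $J_1$, so it equals $u\wedge w$ for a unique $w$. By \eqref{change}, exactly one local endomorphism sends $s$ to $s'$ and has characteristic polynomial $Q$. By uniqueness, these endomorphisms glue.
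\end{proof}

\begin{theorem}\label{euler}
A foliation $\mcF=[s]$ on $S$ has $\eps(\mcF)>0$ if and only if there are a vector bundle $\mcG$ of rank $k\geq3$ with $H^0(S,\mcG^*)=0$, an endomorphism $T$ of $\mcG$, a section $\sigma$ of $\mcG$ and an exact sequence
\begin{equation}\label{eulerseq}
0\to\mcO^{\oplus(k-2)}\xrightarrow{(\sigma,\,T\sigma,\,\dots,\,T^{k-3}\sigma)}\mcG\xrightarrow{\;\pi\;}\Theta_S\otimes\mcL^*\to0
\end{equation}
such that $s=\pi(T^{k-2}\sigma)$. In that case:
\begin{itemize}
\item[(a)] $\sigma,T\sigma,\dots,T^{k-1}\sigma$ form a basis of $\mcG$ at a general point of $S$.
\item[(b)] For each eigenvalue $\lambda$ of $T$, there is an effective divisor $D_\lambda\neq0$ such that $\ker(T-\lambda)\cong\mcO(D_\lambda)$, and $\pi$ is injective on this sheaf.
\end{itemize}
\end{theorem}

The characteristic polynomial of $T$ has constant coefficients. If its roots are simple, then $\mcG=\bigoplus_\lambda\mcO(D_\lambda)$, and \eqref{eulerseq} has the shape of the Euler sequence of a toric surface.

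\begin{proof}
Assume that $s'\in W(s)$ is not of the form $\Phi(s)$. Then $k=\deg P\geq3$ by Lemma \ref{degtwo}. By \eqref{basis}, the sheaf $J/(P)\cong J_{k-1}$ is locally free with basis $u_1,u_2,\chi_A,\dots,t^{k-3}\chi_A$. It has no non-zero global section, by the minimality of $P$. Let $\mcG$ be its dual, $T$ the transpose of multiplication by $t$, and $\pi$ the transpose of the inclusion $\mcV^*=J_1\subset J_{k-1}$. Let $\sigma$ send $Q\in J_{k-1}$ to its coefficient of $t^{k-1}$.

If $\deg Q\leq k-1-i$, then $(T^i\sigma)(Q)$ is the coefficient of $t^{k-1-i}$ in $Q$. So $\sigma,\dots,T^{k-3}\sigma$ vanish on $J_1$, and their values on $t^{k-3}\chi_A,\dots,\chi_A$ form a unitriangular matrix. This proves that \eqref{eulerseq} is exact. Moreover $(T^{k-2}\sigma)(\xi(u))=\xi(s)$, that is, $\pi(T^{k-2}\sigma)=s$.

Conversely, given \eqref{eulerseq}, put $s'=\pi(T^{k-1}\sigma)$. Locally $T^{k-2}\sigma\equiv\sum_{i\leq k-3}a_iT^i\sigma$ modulo $I_Z\mcG$. Applying $\pi T$ gives $s'\equiv a_{k-3}s$ modulo $I_Z\mcV$, so $s'\in W(s)$.

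Suppose that $s'=\Phi(s)$ and let $\rho=\pi T-\Phi\pi$. Then $\rho(T^{k-3}\sigma)=s$, and $\rho(T^i\sigma)=0$ for the other $i\leq k-2$. Hence $s\wedge\rho:\mcG\to\det\mcV$ factors through $\mcV/\mcO s\cong I_Z\otimes\det\mcV$. Since $\mathrm{Hom}(I_Z,\mcO)=\CC$, we have $s\wedge(\rho-c\pi)=0$ for some $c\in\CC$. By \eqref{koszul}, $\rho-c\pi=\ell\cdot s$ with $\ell\in H^0(S,\mcG^*)$. But $\ell(T^{k-3}\sigma)=1$, which is a contradiction. Thus $\eps(\mcF)>0$.

In particular $s\wedge s'\neq0$, which is (a). By (a), the reflexive sheaf $\ker(T-\lambda)$ has rank one, so it is invertible. Let $P_\lambda$ be the characteristic polynomial of $T$ divided by $t-\lambda$. Then $P_\lambda(T)$ maps $\mcG$ into $\ker(T-\lambda)$, and $\pi(P_\lambda(T)\sigma)\in s'+\CC s$ is not zero. So $\ker(T-\lambda)$ has a non-zero section and injects into $\mcV$. It is not trivial because $H^0(S,\mcG^*)=0$. This proves (b).
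\end{proof}

\begin{remark}\label{K3}
\emph{A foliation with ample cotangent sheaf may have positive defect.} Let $S=\{f=0\}$ be a general surface of tridegree $(a,a,a)$ in $Y=(\PP^1)^3$, with $a\geq2$. The twisted conormal sequence
\[
0\to\mcO\xrightarrow{df}\Omega^1_Y|_S(a,a,a)\to\Omega^1_S(a,a,a)\to0
\]
has the form \eqref{eulerseq}, with $k=3$ and $\mcL^*=\mcO(2a-2,2a-2,2a-2)$. Its middle term is a sum of three non-trivial globally generated line bundles, so its dual has no sections.

Let $T$ be diagonal with distinct eigenvalues. Then $s=\pi(T\,df)$ vanishes where two of the three components of $df$ do. This set is finite for general $f$, since at each point of $Y$ the vanishing of $f$ and of two partial derivatives imposes three independent conditions on $f$. Hence $\eps([s])>0$. For $a=2$, the surface $S$ is a K3 surface.
\end{remark}

\section{Foliations on surfaces with cyclic Picard group}\label{La4}

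In this section $S$ is projective and $\mathrm{Pic}(S)$ is generated by a base point free line bundle $\mcO(1)$, which is then ample. The irregularity of $S$ is zero. Together with the Kodaira--Akizuki--Nakano theorem, this gives
\begin{equation}\label{KAN}
H^1(S,\mcO(-j))=0=H^0(S,\Omega^1_S(-j))\qquad\text{for all } j\geq0.
\end{equation}
Put $U=H^0(S,\mcO(1))$. For $0\neq f\in U$ the curve $\Gamma_f=\{f=0\}$ is irreducible, and it is smooth if $f$ is general. The next lemma is, in dual form, a surjectivity statement of the kind studied in \cite[\S4.b]{Green}. We include a proof.

\begin{lemma}\label{socle}
Let $\Gamma=\Gamma_f$ with $f$ general. If $\beta\in H^1(\Gamma,\mcO_\Gamma(-1))$ satisfies $h\beta=0$ in $H^1(\Gamma,\mcO_\Gamma)$ for all $h\in U$, then $\beta=0$.
\end{lemma}
\begin{proof}
Let $\varphi:S\to\PP^{m+1}$ be the finite morphism defined by $U$. If $m\geq2$, then $\deg\varphi(S)\geq m+1$. Indeed, otherwise $\varphi(S)$ would be a rational normal scroll (possibly a cone) or the Veronese surface \cite{EH}, and these have reducible hyperplane sections.

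Take a general $f'\in U$ and let $D=\Gamma\cap\Gamma_{f'}$, a reduced finite scheme. Then $\varphi(D)$ spans a $\PP^{m-1}$. If $m\geq2$, it contains $m+1$ points in general linear position, by the general position theorem \cite[Chapter III, \S1]{ACGH}.

Since $f'\beta=0$, the class $\beta$ is the coboundary of a function $\gamma\in H^0(\mcO_D)$ in the sequence $0\to\mcO_\Gamma(-1)\to\mcO_\Gamma\to\mcO_D\to0$. Since $h\beta=0$, the section $\gamma\, h|_D$ comes from $H^0(\mcO_\Gamma(1))=U/\CC f$. So multiplication by $\gamma$ is an endomorphism of the $m$-dimensional space $U|_D$. For each $x\in D$, the point $\varphi(x)$ is an eigenvector of its transpose, with eigenvalue $\gamma(x)$. By the previous paragraph this endomorphism is a scalar (trivially so if $m=1$). Thus $\gamma$ is constant and $\beta=0$.
\end{proof}

\begin{theorem}\label{picard}
Let $S$ be a smooth projective surface whose Picard group is generated by a base point free line bundle. Let $\mcF=[s]$ be a foliation on $S$ with isolated singularities, other than a foliation of degree one on $\PP^2$. Then $W(s)=\CC s$, and no other foliation on $S$, whatever its tangent sheaf, has the same singular scheme as $\mcF$.
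\end{theorem}
\begin{proof}
Write $\mcK_S=\mcO(\kappa)$ and $\mcL^*=\mcO(\kappa+n)$. Then $\mcV\cong\Omega^1_S(n)$, and $n\geq1$ by \eqref{KAN}. If $\kappa<0$, then $S$ is a del Pezzo surface of Picard number one, that is, $S=\PP^2$. Our hypothesis therefore gives $\kappa+n\neq0$.

Suppose that $\eps(\mcF)>0$. Take the sequence \eqref{eulerseq} and put $\mcN=\mcG(1-n)$, so that
\begin{equation}\label{twisted}
0\to\mcO(-n)^{\oplus(k-2)}\to\mcN(-1)\xrightarrow{\;\pi\;}\Omega^1_S\to0.
\end{equation}
Let $c\in H^1(S,\Omega^1_S)$ be the first Chern class of $\mcO(1)$. We reach a contradiction in three steps.

\smallskip
- Step 1: \emph{$c=\pi(\alpha)$ for a class $\alpha\in H^1(S,\mcN(-1))$ such that $h\alpha=0$ for all $h\in U$.}

Let $h=(h_i)$ be a section of a line bundle with cocycle $(\xi_{ij})$. Then $h_i\,d\log\xi_{ij}=dh_i-\xi_{ij}dh_j$, so $h$ annihilates the Chern class of that bundle. Hence $hc=0$ in $H^1(\Omega^1_S(j))$ for all $h\in H^0(\mcO(j))$ with $j\neq0$.

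Taking $j=\kappa+n$, we see that the coboundary of $c$ in $H^2(\mcO(-n))^{\oplus(k-2)}$ is annihilated by $H^0(\mcK_S(n))$. It is therefore zero by Serre duality, and $c=\pi(\alpha)$ for some $\alpha$. For $h\in U$ we have $\pi(h\alpha)=hc=0$. Since $H^1(\mcO(1-n))=0$, it follows from \eqref{twisted} that $h\alpha=0$.

\smallskip
- Step 2: \emph{There is a saturated subsheaf $\mcH\subset\mcN$ such that, for general $f$, $\mcH|_{\Gamma_f}$ is a trivial subbundle of $\mcN|_{\Gamma_f}$ (possibly zero) that contains all its global sections.}

Let $\mcN_{\lambda,j}\subset\mcN$ be the kernel of $(T-\lambda)^j$, so that $\mcN=\bigoplus_\lambda\mcN_{\lambda,k}$. By Theorem \ref{euler}(b), $\mcN_{\lambda,1}$ is a line bundle $\mcO(b_\lambda)$ that injects into $\Omega^1_S(1)$. So $b_\lambda\leq0$ by \eqref{KAN}. The map $(T-\lambda)^{j-1}$ embeds $\mcN_{\lambda,j}/\mcN_{\lambda,j-1}$ in $\mcO(b_\lambda)$. The sheaves $\mcN_{\lambda,j}$ are saturated, hence they are subbundles off a finite set, which a general $\Gamma=\Gamma_f$ avoids.

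It follows that $\mcN|_\Gamma$ is an iterated extension of line bundles of degree at most zero. A non-zero section of such a bundle vanishes nowhere. So the global sections of $\mcN|_\Gamma$ generate a trivial subbundle, and this subbundle is $T$-invariant.

By Theorem \ref{euler}(a), $T$ has a cyclic vector at a general point of $\Gamma$. There its only invariant subspaces are the sums $\bigoplus_\lambda\ker(T-\lambda)^{r_\lambda}$. Our subbundle is thus the restriction of $\mcH=\bigoplus_\lambda\mcN_{\lambda,r_\lambda}$, where $r_\lambda=h^0(\Gamma,\mcN_{\lambda,k}|_\Gamma)$. By semicontinuity, these numbers do not depend on the general $f$.

\smallskip
- Step 3: \emph{The class $c$ restricts to zero on a general $\Gamma_f$.}

Let $\mcR$ be the kernel of the evaluation map $U\otimes\mcO\to\mcO(1)$, and let $\zeta\in H^1(\mcR(-1))$ be the class of the extension
\[
0\to\mcR(-1)\to U\otimes\mcO(-1)\to\mcO\to0.
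\]
Note that $h\zeta=0$ for all $h\in U$. We have an exact sequence
\[
\mathrm{Hom}(\mcR,\mcN)\to H^1(\mcN(-1))\to U^*\otimes H^1(\mcN),
\]
so Step 1 gives $\alpha=\mu(\zeta)$ for some $\mu:\mcR\to\mcN$.

Each $f\in U$ defines a section of $\mcR|_{\Gamma_f}$. For general $f$, its image under $\mu$ lies in $\mcH$ by Step 2. The pairs $(x,f)$ with $f(x)=0$ form the total space of $\mcR$, and those with $f$ general are dense in it. Since $\mcH$ is saturated, we get $\mu(\mcR)\subset\mcH$.

Thus $\alpha$ is the image of a class $\alpha'=\mu(\zeta)\in H^1(\mcH(-1))$, which is annihilated by $U$ because $\zeta$ is. As $\mcH|_{\Gamma_f}$ is trivial, Lemma \ref{socle} shows that $\alpha'$ restricts to zero on $\Gamma_f$. Hence so does $c$.

\smallskip
This is absurd, since the image of $c$ in $H^1(\Gamma_f,\Omega^1_{\Gamma_f})$ is the Chern class of a line bundle of positive degree. Therefore $\eps(\mcF)=0$.

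The bundle $\Omega^1_S$ is stable: this is well known for $\PP^2$ and follows from \eqref{KAN} if $\kappa\geq0$. So $\mathrm{End}(\Theta_S)=\CC$ and $W(s)=\CC s$. Finally,
\[
\deg Z=c_2(S)+n(n+\kappa)\,\Gamma_f^2
\]
is strictly increasing in $n$, both for $n\geq1$ when $\kappa\geq0$ and for $n\geq2$ on $\PP^2$. These ranges contain all the values of $n$ that occur, so $Z$ also determines $\mcL$.
\end{proof}

\begin{corollary}
Let $S$ be a projective K3 surface of Picard number one, or a smooth complete intersection surface other than $\PP^2$ whose Picard group is generated by the hyperplane class. Then every foliation on $S$ with isolated singularities is uniquely determined by its singular scheme.
\end{corollary}
\begin{proof}
An ample line bundle on a K3 surface without elliptic pencils is base point free \cite{SD}, so Theorem \ref{picard} applies in both cases.
\end{proof}

By the Noether--Lefschetz theorem, the corollary covers the very general complete intersections mentioned in Section \ref{La1}. We do not know whether Theorem \ref{picard} remains true when the ample generator of $\mathrm{Pic}(S)$ has base points.

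\section{Foliations on ruled surfaces}\label{La5}

Let $\psi:S\to B$ be a $\PP^1$-bundle and let $\mcF=[s]$ be a foliation on $S$ with $Z\neq\emptyset$. The section
\[
p=d\psi(s)\in H^0(S,\nu\otimes\mcL^*)
\]
is not zero, since otherwise $Z$ would be a divisor. Let $\Delta$ be the divisor of $p$, that is, the curve of tangency between $\mcF$ and the ruling. The restriction
\[
q=s|_\Delta
\]
is a section of $\tau\otimes\mcL^*=\theta(\Delta)$ over $\Delta$. The ideal $I_Z$ is locally generated by $p$ and a lift of $q$. Hence $q$ is not a zero divisor, $Z$ is the Cartier divisor that it defines on $\Delta$, and $\deg Z=\Delta\cdot(\theta+\Delta)$. Put
\[
\Lambda=\{h\in H^0(\mcO_\Delta)\mid hq\text{ extends to a section of }\tau\otimes\mcL^*\text{ on }S\}.
\]

\begin{proposition}\label{formula}
Assume that $H^0(\Delta,\theta^*|_\Delta)=0$. Then $W(s)$ consists of the sections $cs+w$, where $c\in\CC$ and $w\in H^0(S,\tau\otimes\mcL^*)$ satisfies $w|_\Delta=hq$ for some $h\in\Lambda$. Such a section has the form $\Phi(s)$ if and only if $h$ is constant. Consequently
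\begin{equation}\label{epsformula}
\eps(\mcF)=\dim\Lambda/(\Lambda\cap\CC)\leq h^0(\mcO_\Delta)-1 .
\end{equation}
\end{proposition}
\begin{proof}
Let $s'\in W(s)$. The restriction of $d\psi(s')$ to $\Delta$ vanishes on $Z$, so it is $q$ times a section of $\theta^*|_\Delta$. It is therefore zero, and $d\psi(s')=cp$ with $c\in\CC$. Then $w=s'-cs$ is a section of $\tau\otimes\mcL^*$ that vanishes on $Z$, so $w|_\Delta=hq$ for a unique $h\in\Lambda$. Conversely, every such $cs+w$ vanishes on $Z$.

We have $s'|_\Delta=(c+h)q$. Since $H^0(S,\theta^*)=0$, any endomorphism $\Phi$ preserves $\tau$, and it acts on $\tau$ by a scalar. So $h$ is constant if $s'=\Phi(s)$. If $h$ is constant, then $s'-(c+h)s=pv$ for some $v\in\mathrm{Hom}(\nu,\Theta_S)$, and $\Phi=(c+h)\,\mathrm{id}+v\circ d\psi$ sends $s$ to $s'$.
\end{proof}

\begin{theorem}\label{genus}
If $B$ has genus $g\geq1$, the conclusions of Proposition \ref{formula} hold for every foliation $\mcF$ on $S$ with $Z\neq\emptyset$. If moreover $g=1$ and $\mcF$ is not a Riccati foliation, then $\eps(\mcF)=0$.
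\end{theorem}
\begin{proof}
The space $H^0(\Delta,\theta^*|_\Delta)$ injects into $H^1(S,\theta^*(-\Delta))$, so it vanishes if $\theta+\Delta$ is nef and big. We distinguish three cases.

- Case 1: $e\leq0$. Both $\Delta$ and $\theta$ are nef, and $(\theta+\Delta)^2\geq\Delta\cdot(\theta+\Delta)=\deg Z>0$.

- Case 2: $e>0$ and $M_0\subset\Delta$. Since $q|_{M_0}\neq0$, we have $(\theta+\Delta)\cdot M_0\geq0$. Also $(\theta+\Delta)\cdot F\geq2$, so $\theta+\Delta$ is nef and big.

- Case 3: $e>0$ and $M_0\not\subset\Delta$. Each component $C$ of $\Delta$ is nef, and $\theta\equiv2M_0+(e+2g-2)F$ has positive degree on $C$. The sheaf $\theta^*|_\Delta$ has a filtration with quotients $\theta^*(-\Delta')|_C$, where $0\leq\Delta'<\Delta$. These quotients have negative degree, so $\theta^*|_\Delta$ has no non-zero section.

This proves the first statement. Now let $g=1$ and $\Delta\cdot F=\mcL^*\cdot F>0$. By \eqref{epsformula}, it suffices to show that $\Delta$ is nef and big. In Case 1 we have $\Delta\equiv a\tau+bF$ with $a>0$, and $b>0$ because $\deg Z=2b(2a+1)$. In Case 2 we have $\Delta\cdot M_0\geq-\theta\cdot M_0=e$, and in Case 3 we have $\Delta\cdot M_0\geq0$.
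\end{proof}

\begin{remark}
For $g\geq2$ the defect can be arbitrarily large, even when $\mcL^*$ is ample. Take $S=B\times\PP^1$, $\mcL^*=\mcK_B\boxtimes\mcO_{\PP^1}(d)$ with $d\geq1$, and $s$ general. Then $\Delta$ consists of $d$ disjoint copies of $B$. Every section of $\tau\otimes\mcL^*=\mcK_B\boxtimes\mcO_{\PP^1}(d+2)$ over $\Delta$ extends to $S$, so $\eps(\mcF)=d-1$.
\end{remark}

\section{The defect of every foliation on $\cs$}\label{La6}

We keep the notation of Section \ref{La5}, with $S=\cs$ and $\mcL=\mcO(-d_1,-d_2)$. Thus $\mcO(\Delta)=\mcO(d_1+2,d_2)$ and $\tau\otimes\mcL^*=\mcO(d_1-\delta,d_2+2)$.

\begin{lemma}\label{vanishing}
Let $\mcF$ be a foliation on $\cs$ that is not a ruling. Then $H^0(\Delta,\theta^*|_\Delta)=0$, except possibly when $d_2\geq1$ and $(\delta,d_1)$ is $(0,0)$ or $(1,-1)$.
\end{lemma}
\begin{proof}
The space in question is the kernel of $p:H^1(\theta^*(-\Delta))\to H^1(\theta^*)$. By Serre duality and \eqref{push}, we must show that
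\[
p:\;H^1(\cs,\mcO(-4,0))\longrightarrow H^1(\cs,\mcO(d_1-2,d_2))=\bigoplus_{i=0}^{d_2}H^1(\PP^1,\mcO_{\PP^1}(d_1-2+i\delta))
\]
is surjective. The target vanishes if $d_1\geq1$, so let $d_1\leq0$.

Outside the excepted cases, either $d_2=0$ or $d_1+\delta\geq1$, so only the summand $i=0$ survives. The map is then the multiplication $H^1(\mcO_{\PP^1}(-4))\to H^1(\mcO_{\PP^1}(d_1-2))$ by $p|_{M_0}$, which is surjective provided that $p|_{M_0}\neq0$.

If $d_2=0$, this holds because $\Delta$ is a union of fibres. Otherwise $\delta\geq1$. If $M_0$ were contained in $\Delta$, then $q|_{M_0}$ would be a non-zero section of a line bundle of degree $d_1-\delta<0$, which is impossible.
\end{proof}

On $S_0=\PP^1\times\PP^1$ we have $\Theta_{S_0}=\nu\oplus\tau$. If $d_2=0$ and $d_1\geq0$, the second component of $s$ is $q_0Y_0^2+q_1Y_0Y_1+q_2Y_1^2$, where $(Y_0:Y_1)$ are coordinates on the fibre and the $q_i$ are binary forms of degree $d_1$. We denote by $r\in\{1,2,3\}$ the dimension of the span of $q_0,q_1,q_2$.

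\begin{theorem}\label{mainT}
Let $\mcF=[s]$ be any foliation with isolated singularities on $\cs$, $\delta\geq0$, with tangent sheaf $\mcO(-d_1,-d_2)$. Its defect is the following.
\begin{itemize}
\item[(a)] If $\delta=0$, $d_2=0$ and $d_1\geq0$, then $\eps(\mcF)=d_1+1-r$. The case $\delta=0$, $d_1=0$, $d_2\geq0$ is obtained by exchanging the two rulings.
\item[(b)] If $\delta\geq1$ and $d_2=0$, then
\[
\eps(\mcF)=\begin{cases} d_1+1 & \text{if $M_0$ is invariant by $\mcF$,}\\ d_1-\delta & \text{otherwise.}\end{cases}
\]
\item[(c)] If $\delta=1$, $(d_1,d_2)=(-1,1)$ and some fibre of the ruling is invariant by $\mcF$, then $\eps(\mcF)=1$.
\item[(d)] In all other cases $\eps(\mcF)=0$.
\end{itemize}
The sections of $\mcV$ with the same singular scheme as $s$ are exactly the $\Phi(s)$, with $\Phi$ an invertible endomorphism of $\Theta_{\cs}$, if and only if the value above is zero.
\end{theorem}
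\begin{proof}
For a ruling, everything follows from $h^0(\mcV)=1$. So we assume that $\mcF$ is not a ruling. Then $Z\neq\emptyset$, and the last assertion is Lemma \ref{defect}. By Proposition \ref{range} and the symmetry of $S_0$, it suffices to treat the following three cases.

\smallskip
- Case 1: $d_2\geq1$ and $(\delta,d_1)\neq(0,0),(1,-1)$. By Lemma \ref{vanishing}, formula \eqref{epsformula} applies. The divisor $\Delta$ is ample, so $h^0(\mcO_\Delta)=1$ and $\eps(\mcF)=0$.

\smallskip
- Case 2: $d_2=0$. Again \eqref{epsformula} applies. Now $p$ is a binary form of degree $d_1+2$. Let $\Sigma\subset\PP^1$ be its zero scheme and put $E_j=H^0(\Sigma,\mcO_\Sigma(j))$. We say that an element of $E_j$ \emph{extends} if it is the restriction of a binary form of degree $j$. The restriction map is injective for $j\leq d_1+1$ and surjective for $j\geq d_1+1$. In particular, the elements of $E_{d_1}$ that extend form the kernel of a linear form $\rho$.

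By \eqref{push}, we have $H^0(\mcO_\Delta)=E_0$ and
\[
q=(q_0,q_1,q_2)\in E_{d_1-\delta}\oplus E_{d_1}\oplus E_{d_1+\delta},\qquad
\Lambda=\{h\in E_0\mid hq_0,\ hq_1,\ hq_2\text{ extend}\}.
\]

Suppose that $\delta=0$. Every non-zero $y\in E_{d_1}$ has a non-zero multiple $hy$, with $h\in E_0$, that vanishes on a subscheme of $\Sigma$ of length $d_1+1$. Such an element does not extend, so $\rho(hy)\neq0$. Therefore the three linear forms $h\mapsto\rho(hq_i)$ span a space of dimension $r$, and $\dim\Lambda=d_1+2-r$. Since $1\in\Lambda$, we obtain (a).

Suppose that $\delta\geq1$. We claim that $1\notin\Lambda$. If $q$ extended to a section $w$ of $\tau\otimes\mcL^*$, then $s-w=pv$ with $v:\nu\to\Theta_{\cs}$ and $d\psi\circ v=\mathrm{id}$. So $[v]$ would be a foliation without singularities and with tangent sheaf $\mcO(2,0)$, contrary to Proposition \ref{range}.

Let $\Lambda'=\{h\in E_0\mid hq_0\text{ extends}\}$. The component of $s|_{M_0}$ normal to $M_0$ is a form $\tilde q_0$ of degree $d_1-\delta$ that restricts to $q_0$, and it is zero if and only if $M_0$ is invariant. In particular $1\in\Lambda'$. Since $hq_2$ always extends, $\Lambda$ is the subspace of $\Lambda'$ given by the single equation $\rho(hq_1)=0$. By the claim,
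\[
\eps(\mcF)=\dim\Lambda=\dim\Lambda'-1.
\]
If $\tilde q_0=0$, then $\dim\Lambda'=d_1+2$. Otherwise let $G=\gcd(p,\tilde q_0)$ and $j=\deg G$. The multiplication $q_0:E_0\to E_{d_1-\delta}$ has a kernel of dimension $j$, and its image consists of the elements that vanish on the zero scheme of $G$. Among these, the ones that extend are the restrictions of the forms of degree $d_1-\delta$ divisible by $G$, a space of dimension $d_1-\delta-j+1$. Hence $\dim\Lambda'=d_1-\delta+1$, and (b) follows.

\smallskip
- Case 3: $\delta=1$, $d_1=-1$ and $d=d_2\geq1$. Let $\beta:S_1\to\PP^2$ be the contraction of $M_0$ to a point $o$. Then $\mcV\cong\Omega^1_{S_1}\otimes\beta^*\mcO_{\PP^2}(d+2)$. By Hartogs' theorem, the sections of $\mcV$ are the pull-backs of those of $\Omega^1_{\PP^2}(d+2)$, and $\mathrm{End}(\Theta_{S_1})\subset\mathrm{End}(\Theta_{\PP^2})=\CC$.

Write $s=\beta^*\eta$, where $\eta$ defines a foliation of degree $d$ on $\PP^2$ with isolated singularities. If $\eta=a\,dx+b\,dy$ near $o$, then in the chart $y=xz$ we have
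\[
\beta^*\eta=(a+bz)\,dx+bx\,dz.
\]
As $s$ does not vanish along $M_0$, we get $\eta(o)\neq0$. Choose the coordinates so that $a(o)=0\neq b(o)$. Then $Z$ is the disjoint union of the singular scheme of $\eta$ and the reduced point $x=z=0$. Therefore
\begin{equation}\label{blowup}
W(s)\cong\{\eta'\in W(\eta)\mid \eta'(o)\in\CC\,\eta(o)\}.
\end{equation}
By \eqref{bound}, $\dim W(\eta)\leq1+h^1(\Omega^1_{\PP^2}(1-d))$. For $d\geq2$ this gives $W(\eta)=\CC\eta$, as in \cite{CO1}, and so $\eps(\mcF)=0$.

For $d=1$ it gives $\dim W(\eta)\leq2$. In this case $\eta$ corresponds to the vector field $v_A$ defined by a $3\times3$ matrix $A$, with singular scheme $X\wedge AX=0$. The matrices $1,A,A^2$ are independent, because $A$ has no eigenspace of dimension greater than one. Moreover
\[
X\wedge A^2X=(A\otimes1+1\otimes A)(X\wedge AX).
\]
Hence $v_A$ and $v_{A^2}$ form a basis of $W(\eta)$. By \eqref{blowup}, $\eps(\mcF)=1$ if $o\wedge Ao\wedge A^2o=0$, and $\eps(\mcF)=0$ otherwise. Since $o$ is not an eigenvector of $A$, the first condition means that $o$ lies on an invariant line, that is, that $\mcF$ has an invariant fibre. This proves (c) and completes the proof of (d).
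\end{proof}

\begin{remark}
The cases $\delta\geq1$, $d_2\geq1$, $d_1\in\{-1,0\}$ cannot be obtained from \eqref{bound}. Indeed, $\Omega^1_{\cs}\otimes\mcL^*$ surjects onto $\Omega^1_{M_0}\otimes\mcL^*\cong\mcO_{\PP^1}(d_1-2)$. The kernel is an extension of line bundles of degrees $d_2-2$ and $d_2-1$ on the fibres, so it has no $H^2$. By Serre duality,
\[
h^1(\Omega^1_{\cs}\otimes\mcL)=h^1(\Omega^1_{\cs}\otimes\mcL^*)\geq1-d_1>0.
\]
In particular, the vanishing stated in \cite[Lemma 5.1]{GMO} does not hold for $\delta=1$, $d_1=0$. Theorem \ref{mainT} shows that the conclusion drawn from it there is nevertheless true.
\end{remark}

\begin{remark}
The hypothesis of isolated singularities is not a real restriction. Any non-zero section is a product $fs_0$, where $f$ is a section of a line bundle and $s_0$ has isolated singularities, and then $W(fs_0)=fW(s_0)$.

On the other hand, in contrast with Theorem \ref{picard}, the tangent sheaf must be fixed in Theorem \ref{mainT}. The vector fields
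\[
(x^4-1)\frac{\partial}{\partial x}+(x^2-y^2)\frac{\partial}{\partial y}
\qquad\text{and}\qquad
(x^2-y^2)\frac{\partial}{\partial x}+(y^4-1)\frac{\partial}{\partial y}
\]
define foliations on $S_0$ with $(d_1,d_2)=(2,0)$ and $(0,2)$, and their singular schemes consist of the same eight reduced points.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo and M. Corr\^ea Jr., \emph{On degeneracy schemes of maps of vector bundles and applications to holomorphic foliations}, Math. Z. 276 (2014), 505--515.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem{CO1} A. Campillo and J. Olivares, \emph{Polarity with respect to a foliation and Cayley--Bacharach theorems}, J. Reine Angew. Math. 534 (2001), 95--118.

\bibitem{CO2} A. Campillo and J. Olivares, \emph{On sections with isolated singularities of twisted bundles and applications to foliations by curves}, Math. Res. Lett. 10 (2003), 651--658.

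\bibitem{Cat} F. Catanese, \emph{Commutative algebra methods and equations of regular surfaces}, in: Algebraic geometry, Bucharest 1982, Lecture Notes in Math. 1056, Springer, 1984, 68--111.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem{GMO} C. Galindo, F. Monserrat and J. Olivares, \emph{Foliations with isolated singularities on Hirzebruch surfaces}, arXiv:2007.10071 (2020). Statements are quoted from this version.

\bibitem{GM} X. G\'omez-Mont, \emph{Holomorphic foliations in ruled surfaces}, Trans. Amer. Math. Soc. 312 (1989), 179--201.

\bibitem{GK} X. G\'omez-Mont and G. Kempf, \emph{Stability of meromorphic vector fields in projective spaces}, Comment. Math. Helv. 64 (1989), 462--473.

\bibitem{Green} M. L. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

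\bibitem{Hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{OP1} J. Olivares and D. Posada-Buritic\'a, \emph{Foliations on projective complete intersection K3 surfaces}, arXiv:2511.11942 (2025).

\bibitem{OP2} J. Olivares and D. Posada-Buritic\'a, \emph{Effective results for foliations on smooth projective complete intersection surfaces}, arXiv:2608.09877 (2026).

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem{Ram} C. P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. 36 (1972), 41--51.

\bibitem{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\end{thebibliography}

\end{document}
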